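# Newton's first law for an object with an oscillating internal charge: Global motion in a classical field of arbitrary strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hsiang and Hu derived the covariant equation of motion of a massive object whose internal oscillator is coupled to a classical scalar field. Finding no drag term, they concluded that there is no classical vacuum viscosity. Their equation is of third order, however, and this argument shows only that uniform motion is one solution when the ambient field vanishes. We determine the long-time behavior of all solutions defined for all proper time. We allow any underdamped oscillator, harmonic or stiffer, and any ambient field, however strong, whose amplitude is square integrable in time. Such solutions exist for all initial data, even if the inertia temporarily becomes negative. Every one of them tends to uniform motion, and its remaining change of velocity is bounded by the field still to arrive. After a compactly supported pulse the motion is exactly uniform. The solution is unique when the internal and field energy scales are small compared with the rest mass. Dirac's asymptotic condition is a consequence, not an assumption. The thresholds in the damping and in the decay of the field are both sharp.

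## I. Introduction

### A. Motive and aim

Does an object with charged internal degrees of freedom slow down when it moves through a classical field in unbounded space? Hsiang and Hu [1] studied this question in a model with three parts: a mechanical degree of freedom (mdf) $z^\mu$, an internal degree of freedom (idf) $\chi$, and a massless scalar field.

A nonrelativistic calculation gives a force proportional to the velocity. The covariant calculation does not, because the internal energy enters a time-dependent inertia. Sonnleitner, Trautmann and Barnett had resolved the apparent friction on a decaying atom in the same way [2,3]. A sequel to [1] treats the quantum field, with the trajectory prescribed to be uniform [4].

The absence of a drag term makes uniform motion possible. Newton's first law says that it is the only possibility, and three questions remain open.

1. The equation of motion contains the derivative of the acceleration. Can the object accelerate by itself?
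2. The vacuum of [1] is allowed to contain a free field of nonzero amplitude. Does the velocity settle down in such a field?
3. A strong field can make the inertia vanish or change sign. Does a solution still exist?

We answer these questions for the full nonlinear equations.

### B. Radiation reaction: constant versus oscillating charge

For a constant charge, the Abraham-Lorentz-Dirac (ALD) equation has runaway solutions that last for all proper time. Dirac excluded them by postulating that the acceleration vanishes in the infinite future [5]. The price is preacceleration extending into the infinite past.

Hale and Stokes used a fixed-point argument to construct nonrunaway solutions for a class of forces [6]. Such solutions need not be unique [7,8]. For weak radiation reaction they lie on an invariant manifold that carries a second-order equation [9,10].

Convergence to uniform motion has been proved for an extended particle coupled to a scalar field, under a Wiener condition on its charge distribution [11,12]. That particle is rigid, has no idf, and is not Lorentz covariant. The covariant scalar self-force is treated in [13] and, with a variable charge, in [14]. Both of these works remove runaways by reduction of order.

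In the model of [1], the coefficient of the highest derivative is the square of a dynamical variable that passes through zero. The results above do not cover this case. We find that the degeneracy is helpful: the equation forces the acceleration to vanish at each zero of the charge, and these zeros take over the role of Dirac's condition. To our knowledge this mechanism has not been noticed before.

Section II sets up the equations. Section III treats motion with no ambient field, and Sec. IV contains the main theorem. Section V shows that its two hypotheses are sharp, and Sec. VI summarizes. The longer proofs are in Appendixes A–D.

## II. Covariant dynamics of the three parties

### A. Equations of motion

We use $c=1$, signature $(+,-,-,-)$, and an overdot for $d/d\tau$. Let $m$ be the mass of the idf, $\lambda\neq0$ its coupling, $\omega>0$ its renormalized frequency, and $M>0$ the rest mass of the object. Let $\phi_{\rm h}$ be the ambient field, and write

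$$q=\lambda\chi,\qquad \bar m=\frac{m}{\lambda^2},\qquad \kappa=\frac1{12\pi},\qquad \varphi(\tau)=\phi_{\rm h}(z(\tau)).$$

With no external potential, the renormalized equations of Secs. III B and IV B of [1] are

$$\bar m\,\ddot q+3\kappa\,\dot q+U'(q)=\varphi,\tag{2.1}$$

$$\mathcal M\,a^\mu=-q\,P^{\mu\nu}\partial_\nu\phi_{\rm h}+\kappa q^2\,(\dot a^\mu+a^2u^\mu),\tag{2.2}$$

$$\mathcal M=M+E_\chi-q\varphi,\qquad E_\chi=\tfrac12\bar m\dot q^2+U(q).\tag{2.3}$$

Here $u=\dot z$, $a=\dot u$, $a^2=a_\mu a^\mu$ and $P^{\mu\nu}=\eta^{\mu\nu}-u^\mu u^\nu$. We take these equations as the definition of the model.

In [1] the potential is $U=\frac12\bar m\omega^2q^2$. We allow any $U\in C^2$ with

$$U(0)=0,\qquad qU'(q)\ge\bar m\omega^2q^2.\tag{2.4}$$

The damping constant is $\bar\gamma=3\kappa/2\bar m=\lambda^2/8\pi m$. The idf is *underdamped* if $\bar\gamma<\omega$, and we then put $\Omega=(\omega^2-\bar\gamma^2)^{1/2}$.

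A *node* is a proper time at which $q=0$. A *solution* is a pair $z,q\in C^2$, with $a$ differentiable away from nodes, that satisfies (2.1) and (2.2). At a node the right side of (2.2) is zero and $\mathcal M\ge M$, so the equation reads $a=0$. A solution is *complete* if it is defined for all $\tau\ge0$.

### B. Comoving form and momentum balance

Let $e_1,e_2,e_3$ be a Fermi-Walker triad, and let $\boldsymbol\alpha\in\mathbb R^3$ be the acceleration in this triad:

$$\dot u=\alpha_ie_i,\qquad \dot e_i=\alpha_iu.\tag{2.5}$$

Then $\dot a+a^2u=\dot\alpha_ie_i$ and $P^{\mu\nu}=-e_i^\mu e_i^\nu$. With $g_i=e_i^\mu\partial_\mu\phi_{\rm h}$, Eq. (2.2) becomes

$$\kappa q^2\dot{\boldsymbol\alpha}=\mathcal M\boldsymbol\alpha-q\,\boldsymbol g.\tag{2.6}$$

At a node, $q^2\boldsymbol\alpha$ vanishes to second order. It is therefore $C^1$ everywhere, nodes included, and

$$\kappa\frac{d}{d\tau}(q^2\boldsymbol\alpha)=(\mathcal M+2\kappa q\dot q)\boldsymbol\alpha-q\,\boldsymbol g.\tag{2.7}$$

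Equation (2.1) gives $\dot{\mathcal M}=-3\kappa\dot q^2-q\,u^\mu\partial_\mu\phi_{\rm h}$. Combining this with (2.7), we obtain

$$\dot\Pi^\mu=-q\,\partial^\mu\phi_{\rm h}-R^\mu,\tag{2.8}$$

where

$$\Pi=\mathcal Mu-\kappa q^2a,\qquad R=\kappa\,(3\dot q^2+q^2|\boldsymbol\alpha|^2)\,u+2\kappa q\dot q\,a.$$

This is the variable-charge version of the familiar split into bound and radiated momentum [15].

For a future-directed causal vector $k$ we have $|k\cdot a|\le(k\cdot u)|\boldsymbol\alpha|$. Since $2|\dot q|\,|q\boldsymbol\alpha|\le2\dot q^2+\frac12q^2|\boldsymbol\alpha|^2$, it follows that

$$k\cdot R\ge\kappa\,(k\cdot u)\left(\dot q^2+\tfrac12q^2|\boldsymbol\alpha|^2\right).\tag{2.9}$$

## III. Motion in the absence of an ambient field

### A. Nodes of the internal motion

A Sturm comparison shows that the idf can avoid a node only if the field holds it away from zero.

**Lemma 1.** *Let $\bar\gamma<\omega$. If $I=[\tau,\tau+\pi/\Omega]$ contains no node, then*

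$$|q(\tau)|\le\frac{2e^{\pi\bar\gamma/\Omega}}{\bar m\Omega^2}\max_I|\varphi|.\tag{3.1}$$

*Proof.* Suppose $q>0$ on $I$; the other sign is treated in the same way. By (2.1) and (2.4), the function $y(s)=e^{\bar\gamma s}q(\tau+s)$ satisfies

$$y''+\Omega^2y\le e^{\bar\gamma s}\varphi(\tau+s)/\bar m.$$

Multiply by $\sin\Omega s$ and integrate over $[0,\pi/\Omega]$. The left side gives $\Omega[y(0)+y(\pi/\Omega)]\ge\Omega q(\tau)$, and (3.1) follows. ∎

### B. A local first law

**Proposition 1.** *Let $\bar\gamma<\omega$. If a solution is defined on $[\tau,\tau+\pi/\Omega]$, and $\phi_{\rm h}$ and its gradient vanish along this part of the worldline, then $a(\tau)=0$.*

*Proof.* By Lemma 1 the interval contains a node. Let $\sigma$ be the first one, so that $\boldsymbol\alpha(\sigma)=0$. On $[\tau,\sigma)$ we have $\mathcal M\ge M$ and

$$\kappa q^2\,\frac{d|\boldsymbol\alpha|^2}{d\tau}=2\mathcal M|\boldsymbol\alpha|^2\ge0.$$

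Hence $|\boldsymbol\alpha(\tau)|\le|\boldsymbol\alpha(\sigma)|=0$. ∎

Thus when $\phi_{\rm h}=0$, every complete solution is a straight line, whatever the internal excitation.

Runaways still exist as incomplete solutions. If $q(0)\ne0$ and $\boldsymbol\alpha(0)\neq0$, then

$$\boldsymbol\alpha(\tau)=\boldsymbol\alpha(0)\exp\int_0^\tau\frac{\mathcal M}{\kappa q^2}\,ds.\tag{3.2}$$

The rapidity and the laboratory time diverge at the first node, within a proper time $\pi/\Omega$. Asking that the object's clock keep running therefore excludes these solutions. For a constant charge the same requirement excludes nothing, since (3.2) is then finite for all $\tau$.

## IV. Motion in an ambient field

### A. Main result

Work in the initial rest frame, with $z(0)=0$. We assume that $\phi_{\rm h}$ is $C^2$ and that, in the future cone $|\boldsymbol x|\le t$,

$$\max\left\{|\phi_{\rm h}|,\ \frac{|\partial\phi_{\rm h}|}{\omega},\ \frac{|\partial\partial\phi_{\rm h}|}{\omega^2}\right\}\le h(t),\qquad\int_0^\infty h^2\,dt<\infty,\tag{4.1}$$

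with $h$ nonincreasing. Bars denote Euclidean norms of the components. Every free field with smooth, compactly supported data satisfies (4.1) with $h\propto(1+\omega t)^{-1}$ [16]. The proofs use only (4.1), and not the wave equation.

Define the energy scales

$$\mathcal E_\phi=\frac{h(0)^2}{\omega}+\int_0^\infty h^2\,dt,\qquad \mathcal E=E_\chi(0)+\mathcal E_\phi,\qquad\varepsilon=\frac{\mathcal E}{M}.\tag{4.2}$$

The letter $C$ denotes constants that depend only on $\bar\gamma/\omega$.

**Theorem.** *Assume $\bar\gamma<\omega$, (2.4) and (4.1). Fix any initial position, velocity, $q(0)$ and $\dot q(0)$.*

*(a) A complete solution exists.*

*(b) Every complete solution satisfies $u^0\le4e^{C\varepsilon}$ and, for all $\tau\ge0$,*

$$\int_\tau^\infty|\boldsymbol\alpha|\,ds\le\frac{Ce^{C\varepsilon}}{M}\left(\mathcal E\int_\tau^\infty h^2\,dt\right)^{1/2}.\tag{4.3}$$

*As $\tau\to\infty$, $u$ tends to a timelike unit vector, $a\to0$ and $\mathcal M\to M$.*

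*(c) If $U''$ is bounded, there is an $\varepsilon_0>0$, depending only on $\bar\gamma/\omega$ and $\sup|U''|/\bar m\omega^2$, such that the complete solution is unique for $\varepsilon\le\varepsilon_0$.*

Parts (a) and (b) need no smallness and no sign condition on $\mathcal M$.

The left side of (4.3) is the length, in rapidity, of the path the velocity has yet to travel. It is bounded by the field yet to arrive. This is the precise sense in which the vacuum has no viscosity.

We prove (b) in the next three subsections. Parts (a) and (c) are proved in Appendixes B and C. The proofs use units in which $\omega=1$, so $\bar m$ depends only on $\bar\gamma/\omega$.

### B. Internal degree of freedom

Along any timelike worldline from the origin, $t(\tau)\ge\tau$. Hence $|\varphi(\tau)|\le h(t(\tau))\le h(\tau)$. Equations (2.1) and (2.4) give $E_\chi\ge\frac12\bar m(\dot q^2+q^2)$ and

$$\dot E_\chi=-3\kappa\dot q^2+\dot q\varphi\le-\tfrac32\kappa\dot q^2+\frac{\varphi^2}{6\kappa},$$

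$$\frac{d}{d\tau}\left(\bar mq\dot q+\tfrac32\kappa q^2\right)\le\bar m\dot q^2-\tfrac12\bar mq^2+\frac{\varphi^2}{2\bar m}.$$

The first inequality bounds $E_\chi$ and $\int\dot q^2$. The second then bounds $\int q^2$. So $q$ exists for all $\tau$, and

$$\sup_\tau\,(E_\chi+q^2+\dot q^2)+\int_0^\infty(q^2+\dot q^2)\,d\tau\le C\mathcal E.\tag{4.4}$$

Since $\dot E_\chi$ is integrable, $E_\chi$ has a limit. By (4.4), $(q,\dot q)\to0$ along a sequence, so this limit is zero. Consequently $q\to0$ and $\mathcal M\to M$.

The inertia may be negative at intermediate times. The following inequality replaces positivity. For $|j|\le3$,

$$\mathcal M+j\kappa q\dot q\ \ge\ M-|q|\,(|\varphi|+3\kappa|\dot q|)\ \ge\ \frac M2-\kappa q^2\rho,\tag{4.5}$$

where

$$\rho=\frac{(|\varphi|+3\kappa|\dot q|)^2}{2\kappa M},\qquad\ell\equiv\int_0^\infty\rho\,d\tau\le C\varepsilon.$$

The function $\rho$ is bounded. The possible deficit in (4.5) carries the same factor $\kappa q^2$ as the highest derivative in (2.6), so it will cost only a factor $e^\ell$.

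### C. The Lorentz factor stays bounded

Consider a complete solution, and put $w=u^0=\dot t$. Then $\Pi^0=\mathcal Mw-\kappa q^2\dot w$, with $w(0)=1$ and $\dot w(0)=0$.

By (4.4), both $|\mathcal M(0)-M|$ and $\int|q\,\partial_t\phi_{\rm h}|\,d\tau$ are at most $C\mathcal E$. Integrating the time component of (2.8) and using (2.9), we find

$$\mathcal Mw-\kappa q^2\dot w+\frac\kappa2\int_0^\tau q^2|\boldsymbol\alpha|^2ds\le E_*,\qquad E_*=M+C\mathcal E.\tag{4.6}$$

Set $w_*=4E_*/M$. At a node, (4.6) gives $w\le E_*/M$. So wherever $w>w_*$ we have $q\neq0$, and (4.5) and (4.6) give

$$\frac{\dot w}{w}\ge\frac{M}{4\kappa q^2}-\rho.\tag{4.7}$$

We claim that $w\le w_*$ at arbitrarily late times. Suppose not. Then there are no nodes beyond some time. Lemma 1 and the monotonicity of $h$ give, at all later times,

$$q(\tau)^2\le Ch(t)^2\le C\mathcal E_\phi/t,\qquad t=t(\tau).$$

Since $\rho$ is bounded, (4.7) implies $\dot w\ge c\,t\,\dot t$ beyond some laboratory time $t_1$, with $c>0$. Integration gives

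$$\dot t\ge1+\tfrac c2\,(t^2-t_1^2).$$

The remaining proper time $\int dt/\dot t$ is then finite, contradicting completeness. This proves the claim.

Now take any $\tau$ with $w(\tau)>w_*$. Integrate $\dot w/w\ge-\rho$ from $\tau$ to the first later time at which $w=w_*$. The result is

$$w\le\Gamma\equiv w_*e^{\ell}\le4e^{C\varepsilon}.\tag{4.8}$$

The Lorentz matrix $\Lambda=(u,e_1,e_2,e_3)$ has operator norm at most $2w$. Hence $|\boldsymbol g(\tau)|\le2\Gamma h(\tau)$.

### D. The acceleration is integrable

Away from nodes, put $\boldsymbol\beta=\boldsymbol\alpha/q$. Equation (2.6) becomes

$$\kappa q^2\dot{\boldsymbol\beta}=N\boldsymbol\beta-\boldsymbol g,\qquad N=\mathcal M-\kappa q\dot q,\tag{4.9}$$

and $N$ obeys (4.5). Fix $\tau$ with $q(\tau)\ne0$. Let $\tau_+$ be the next node, or $\infty$ if there is none.

Lemma 2 in Appendix A shows that only one solution of (4.9) on $[\tau,\tau_+)$ is bounded by a power of $1/|q|$ along a sequence tending to $\tau_+$. Our $\boldsymbol\beta$ has this property in both cases.

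- If $\tau_+$ is a node, then $q\boldsymbol\beta=\boldsymbol\alpha$ is bounded near $\tau_+$.
- If $\tau_+=\infty$, the boundedness of $w$ gives a sequence $\tau_n\to\infty$ with $\dot w(\tau_n)\le1$. Along it, (4.6) yields $\int_0^\infty q^2|\boldsymbol\alpha|^2ds<\infty$. So $q^2\boldsymbol\beta=q\boldsymbol\alpha$ is bounded along some sequence tending to infinity.

The estimate (A3) therefore applies, and gives

$$|\boldsymbol\alpha(\tau)|\le\frac{4\Gamma e^\ell}{M}\,|q(\tau)|\,h(\tau).\tag{4.10}$$

This also holds at nodes. The Cauchy-Schwarz inequality and (4.4) now give (4.3). Since $|a|\le2\Gamma|\boldsymbol\alpha|$, the velocity converges and $a\to0$. This proves (b). ∎

### E. Pulses and preacceleration

**Corollary.** *Let $\bar\gamma<\omega$, and let $\phi_{\rm h}$ be a free field whose smooth data at $t=0$ are supported in $|\boldsymbol x|\le L$. Then every complete solution moves exactly uniformly for $\tau>2\Gamma L$.*

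*Proof.* By Huygens' principle, $\phi_{\rm h}=0$ where $t-|\boldsymbol x|>L$. Along the worldline, $t-|\boldsymbol x|$ grows at a rate of at least $w-\sqrt{w^2-1}\ge1/2\Gamma$. Apply Proposition 1. ∎

Proposition 1 also limits preacceleration. An object in a field-free region can anticipate an incoming pulse by at most $\pi/\Omega$ of proper time. An unexcited object does not anticipate it at all, because every instant before the arrival is a node.

More generally, a node shields the past from the future. Let $\sigma$ be a node of a complete solution. Change the field to another one that satisfies (4.1) and agrees with the first near $z([0,\sigma])$.

The new field also satisfies (4.1) in the rest frame at $z(\sigma)$, with envelope $4w^2h(t/2w)$, where $w=w(\sigma)$. Part (a) gives a complete solution starting from that event. It joins the old segment, since both accelerations vanish at $\sigma$. Hence, whenever (c) applies to both fields, the motion up to a node does not depend on the field encountered after it.

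## V. Sharpness of the hypotheses

In this section $U$ is harmonic, as in [1].

### A. Critical and strong damping

Let $\bar\gamma\ge\omega$ and $\phi_{\rm h}=0$. Then $q=q_0e^{-r\tau}$, with $r=\bar\gamma-\sqrt{\bar\gamma^2-\omega^2}$ and $q_0\neq0$, solves (2.1) and has no nodes. Equation (3.2) gives a complete solution with unbounded rapidity.

So completeness implies the first law exactly when $\bar\gamma<\omega$.

### B. Slowly decaying fields

**Proposition 2.** *Let*

$$\phi_{\rm h}=h_0\,(1+\omega t)^{-p}\cos\omega(t-x^1)\qquad(t\ge0),$$

*with $h_0>0$ and $0\le p\le\frac12$. Then no complete solution has a bounded Lorentz factor.*

The proof is in Appendix D. For $p>\frac12$ this field satisfies (4.1), so the square-integrability threshold is exact within the class of backgrounds we allow.

For $p>0$ these backgrounds are not free fields. For $p=0$ the background is a free plane wave, whose radiation pressure rules out a limiting velocity however small its amplitude. Some decay is thus necessary even for free fields.

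## VI. Summary and Discussions

### A. Key findings

1. With no ambient field, uniform motion is the only complete motion of an object with an underdamped idf.
2. In any field satisfying (4.1), complete solutions exist and all of them become inertial. The total change of rapidity is at most $Ce^{C\varepsilon}\sqrt{\mathcal E\mathcal E_\phi}/M$, which vanishes with the field for any fixed internal excitation.
3. For small $\varepsilon$, the position, velocity and internal state determine the complete solution. The initial acceleration is not an extra datum.
4. A temporarily negative inertia, raised in [1] as a possible source of instability, does not prevent complete solutions from existing and does not make them run away.

### B. What remains open

We have not proved uniqueness for large $\varepsilon$. The constant-charge results [7,8] suggest that it may fail there.

Our theorem concerns the renormalized point equations. It does not address whether solutions of a regularized model converge to solutions of these equations. Thermal and zero-point fields do not decay, so they lie outside (4.1), and we make no claim about quantum vacuum viscosity.

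### C. Main message

Relativistic inertia removes the drag term, as [1] showed, and so permits uniform motion. The oscillation of the internal charge then makes uniform motion the only complete outcome, by forcing the acceleration to zero at every node.

## Appendix A: A linear equation with a degenerate leading coefficient

**Lemma 2.** *On $[\tau,\tau_+)$, let $q$ be $C^1$ and nonzero, with $q$ and $\dot q$ bounded. Suppose that either $\tau_+=\infty$ or $q\to0$ at $\tau_+$. Let $N$ be continuous with $N\ge M/2-\kappa q^2\rho$, where $\rho\ge0$ and $\int\rho\le\ell$. Let $F$ be bounded and measurable.*

*Among the locally Lipschitz solutions of*

$$\kappa q^2\dot y=Ny-F,\tag{A1}$$

*there is exactly one for which $|q|^n|y|$ is bounded along a sequence tending to $\tau_+$, for some $n\ge0$. This solution is bounded. It is given by*

$$y(\tau)=\int_\tau^{\tau_+}\frac{W(\tau,s)F(s)}{\kappa q(s)^2}\,ds,\qquad W(\tau,s)=\exp\left(-\int_\tau^s\frac{N}{\kappa q^2}\right),\tag{A2}$$

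*and by the same formula at later points. With $S(s)=\int_\tau^sM/(2\kappa q^2)$, it satisfies*

$$|y(\tau)|\le\frac{2e^\ell}{M}\int_\tau^{\tau_+}|F|\,e^{-S}\,dS\le\frac{2e^\ell}{M}\sup_{[\tau,\tau_+)}|F|.\tag{A3}$$

*Proof.* The hypothesis on $N$ gives $W(\tau,s)\le e^\ell e^{-S(s)}$, and $ds/\kappa q^2=2\,dS/M$. So (A2) converges and obeys (A3) from every starting point. Differentiation shows that it solves (A1).

For uniqueness, note that $|d(1/q)/ds|=|\dot q|/q^2\le c\,\dot S$ for some constant $c$. Thus

$$1/|q(s)|\le1/|q(\tau)|+c\,S(s).$$

If $q\to0$, this forces $S\to\infty$. If $\tau_+=\infty$, then $S\to\infty$ because $q$ is bounded. In both cases

$$|q|^n/W\ge e^{-\ell}|q|^ne^{S}\to\infty\qquad\text{for every }n.$$

Any other solution differs from (A2) by a nonzero constant divided by $W(\tau,s)$, and so lacks the stated property. ∎

## Appendix B: Existence of complete solutions

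We use the Leray-Schauder theorem [17, Theorem 11.6]. Let $X$ be a Banach space. Let $T:X\times[0,1]\to X$ be continuous, map bounded sets to precompact sets, and satisfy $T(\cdot,0)=0$. If all solutions of $A=T(A,\theta)$, $0\le\theta\le1$, lie in one bounded set, then $T(\cdot,1)$ has a fixed point.

**The map.** Take $X=L^1([0,\infty);\mathbb R^3)$. Given $(A,\theta)$, solve (2.5) with $\boldsymbol\alpha$ replaced by $A$. This gives a frame with $\|\Lambda\|\le\exp\|A\|_1$ and a timelike $C^1$ worldline.

Along this worldline, solve (2.1) in the field $\theta\phi_{\rm h}$, and form $\mathcal M$, $N$ and $\boldsymbol g$ with the same field. Estimates (4.4) and (4.5) hold, because they did not use the equation for the mdf.

On each interval free of nodes, define $\boldsymbol\beta$ by (A2) with $F=\boldsymbol g$. Set $T(A,\theta)=q\boldsymbol\beta$ there, and $T=0$ at nodes. Then $T(A,0)=0$, and $T$ solves (2.6) away from nodes.

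**Compactness.** Let $A$ range over a bounded set, and let $B$ denote constants uniform on that set. By (A3), (2.6) and (4.4),

$$|T|\le B|q|h,\qquad|\dot T|\le B/|q|\ \text{ away from nodes},\qquad|\dot q|\le B.$$

Consider an interval of length $\delta\le1$. If $|q|\ge\sqrt\delta$ throughout, the second bound shows that $T$ varies by at most $B\sqrt\delta$. Otherwise $|q|\le B\sqrt\delta$ throughout, and the first bound gives the same conclusion. The functions $T$ are therefore uniformly bounded and equicontinuous.

Their tails are uniformly small:

$$\int_\tau^\infty|T|\,ds\le B\left(\int_\tau^\infty h^2\,dt\right)^{1/2}.$$

By the Arzelà-Ascoli theorem, every sequence of them has a subsequence that converges locally uniformly and in $X$.

**Continuity.** Let $(A_n,\theta_n)\to(A,\theta)$. By Gronwall's inequality, $\Lambda_n$, $z_n$, $q_n$, $\dot q_n$, $\mathcal M_n$ and $\boldsymbol g_n$ converge locally uniformly to the corresponding quantities for $(A,\theta)$.

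Let $Y$ be any subsequential limit of $T(A_n,\theta_n)$. Then $|Y|\le B|q|h$. Passing to the limit in the integrated form of (2.6) shows that $Y$ solves (2.6) wherever $q\ne0$. So $Y/q$ is a bounded solution of (4.9) there, and Lemma 2 gives $Y=T(A,\theta)$. Hence $T$ is continuous.

**The a priori bound.** If $A=T(A,\theta)$, then $A$ is continuous, vanishes at nodes, and solves (2.6) elsewhere. It is thus the acceleration of a complete solution in the field $\theta\phi_{\rm h}$. That field satisfies (4.1) with the same $h$, so part (b) gives $\|A\|_1\le C\varepsilon e^{C\varepsilon}$ for all $\theta$.

The Leray-Schauder theorem now proves (a). ∎

## Appendix C: Uniqueness

The equations and hypotheses are preserved by

$$(q,\phi_{\rm h},M)\to(q/\sqrt M,\ \phi_{\rm h}/\sqrt M,\ 1),\qquad U(q)\to U(\sqrt M\,q)/M.$$

So we may set $M=1$. Let $\varepsilon\le1$. In this appendix, constants may also depend on $\sup|U''|$.

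**Regularity across nodes.** For any complete solution, (2.1), (4.4), (4.8) and (4.10) give

$$|q|,\,|\dot q|,\,|\ddot q|,\,|\boldsymbol g|,\,|\boldsymbol\beta|\le C\sqrt\varepsilon,\qquad|\boldsymbol\alpha|,\,|N-1|,\,|\dot N|\le C\varepsilon.$$

Also $\dot g_i=\alpha_iu^\mu\partial_\mu\phi_{\rm h}+e_i^\mu u^\nu\partial_\mu\partial_\nu\phi_{\rm h}$, so $|\dot{\boldsymbol g}|\le C\sqrt\varepsilon$. Take $\varepsilon$ small enough that $N\ge\frac12$.

Differentiating (4.9) away from nodes gives

$$\kappa q^2\ddot{\boldsymbol\beta}=(\mathcal M-3\kappa q\dot q)\dot{\boldsymbol\beta}-(\dot{\boldsymbol g}-\dot N\boldsymbol\beta).$$

By (4.9), $q^2\dot{\boldsymbol\beta}$ is bounded. Lemma 2, with (4.5) for $j=-3$, therefore gives $|\dot{\boldsymbol\beta}|\le C\sqrt\varepsilon$.

Define $\boldsymbol\beta=\boldsymbol g/N$ at nodes. Then $\boldsymbol\beta-\boldsymbol g/N=O(q^2)$ everywhere, so $\boldsymbol\beta$ is differentiable at nodes too, with the same derivative as $\boldsymbol g/N$. Thus $|\dot{\boldsymbol\beta}|\le C\sqrt\varepsilon$, Eq. (4.9) and $\boldsymbol\alpha=q\boldsymbol\beta$ hold on the whole half-line. In particular, $\boldsymbol\beta$ is Lipschitz.

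**Comparison of two solutions.** Let two complete solutions have the same initial data and initial triad. Write $\delta f=f_1-f_2$, and set

$$D=\sup_\tau e^{-r\tau}|\delta\boldsymbol\alpha(\tau)|<\infty,$$

where $r\ge1$ is fixed below.

Equation (2.5) has the form $\dot\Lambda=\Lambda K(\boldsymbol\alpha)$, with $K$ linear and $\|K(\boldsymbol\alpha)\|=|\boldsymbol\alpha|$. Hence

$$\frac{d}{d\tau}(\Lambda_1\Lambda_2^{-1})=\Lambda_1K(\delta\boldsymbol\alpha)\Lambda_2^{-1}.$$

With (4.8), this gives $\|\delta\Lambda\|+|\delta z|\le CDe^{r\tau}$. The future cone is convex, so (4.1) gives

$$|\delta\varphi|+|\delta\boldsymbol g|\le C\sqrt\varepsilon\,De^{r\tau}.$$

Since $U'$ is Lipschitz, Gronwall's inequality for (2.1) gives

$$|\delta q|+|\delta\dot q|\le C\int_0^\tau e^{r_0(\tau-s)}|\delta\varphi|\,ds,$$

with $r_0\ge0$ independent of $\varepsilon$. Choose $r=r_0+1$. Then

$$|\delta q|+|\delta\dot q|\le C\sqrt\varepsilon\,De^{r\tau},\qquad|\delta N|\le C\varepsilon De^{r\tau}.$$

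Subtracting the two copies of (4.9), we obtain

$$\kappa q_1^2\,\delta\dot{\boldsymbol\beta}=N_1\,\delta\boldsymbol\beta-F,\qquad F=\delta\boldsymbol g-\delta N\,\boldsymbol\beta_2+\kappa(q_1^2-q_2^2)\dot{\boldsymbol\beta}_2.$$

Here $F$ is bounded, and $|F(s)|\le C\sqrt\varepsilon\,De^{rs}$.

Since $q_1^2\le C\varepsilon$, for small $\varepsilon$ we have $S(s)\ge2r(s-\tau)$, that is, $e^{rs}\le e^{r\tau}e^{S/2}$. The first inequality in (A3) then gives

$$|\delta\boldsymbol\beta(\tau)|\le C\sqrt\varepsilon\,De^{r\tau}.$$

At a node of $q_1$ the same bound follows from $N_1\delta\boldsymbol\beta=F$.

Finally, $\delta\boldsymbol\alpha=\delta q\,\boldsymbol\beta_2+q_1\delta\boldsymbol\beta$, so $D\le C\varepsilon D$. For $C\varepsilon<1$ this forces $D=0$, which proves (c). ∎

## Appendix D: Proof of Proposition 2

Set $\omega=1$ and $H(t)=h_0(1+t)^{-p}$. Suppose that a complete solution has $u^0\le\Gamma$ for some constant $\Gamma$. The damped harmonic oscillator (2.1) has a bounded driving force, so $q$, $\dot q$ and $\mathcal M$ are bounded.

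Let $k=(1,1,0,0)$ and $\xi=k\cdot z=t-z^1$. Then $1/2\Gamma\le\dot\xi\le2\Gamma$. Contracting (2.8) with $k$ and using (2.9) gives

$$\frac{d}{d\tau}\left(\mathcal M\dot\xi-\kappa q^2\ddot\xi\right)\le|q\,H'(t)|-\frac{\kappa}{2\Gamma}\,\dot q^2.$$

The first term on the right is integrable, because $H$ is monotone and bounded and $d\tau\le dt$. Since $\dot\xi$ is bounded, $\ddot\xi\le1$ along a sequence tending to infinity. The bracket on the left is bounded below along that sequence. Hence

$$\int_0^\infty\dot q^2\,d\tau<\infty.\tag{D1}$$

For $n\ge1$, let $I_n$ be the proper-time interval on which $2\pi n-\frac\pi2\le\xi\le2\pi n+\frac{3\pi}2$. Let $t_n$ be the laboratory time at its end. The length of $I_n$ is at most $4\pi\Gamma$. It contains one subinterval on which $\cos\xi\ge\frac12$ and one on which $\cos\xi\le-\frac12$, each of length at least $\pi/3\Gamma$.

Fix a smooth nonnegative bump of unit integral that fits in such a subinterval. Place translates $\psi_+$ and $\psi_-$ of it in the two subintervals, and put $\psi=\psi_+-\psi_-$. Since $\int\psi=0$, it has a primitive $\Psi$ supported in $I_n$, with $|\Psi|\le1$.

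Multiply (2.1) by $\psi$ and integrate by parts:

$$H(t_n)\le\int\psi\,\varphi\,d\tau=\int\dot q\,\bigl(-\bar m\dot\psi+3\kappa\psi-\bar m\Psi\bigr)\,d\tau\le B\left(\int_{I_n}\dot q^2\,d\tau\right)^{1/2},$$

with $B$ independent of $n$. By (D1), $\sum_nH(t_n)^2<\infty$.

But $t_{n+1}-t_n\le4\pi\Gamma^2$ and $H$ is nonincreasing. So $\int H^2dt<\infty$, which is false for $p\le\frac12$. ∎
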